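\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumptions}[theorem]{Assumptions}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\W{\mathbf{W}}
\def\bU{\mathbf{U}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bz{\mathbf{z}}
\def\bg{\mathbf{g}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
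\def\cX{\mathcal{X}}
\def\rd{\mathrm{d}}
\def\re{\mathrm{e}}
\def\rD{\mathrm{D}}
\def\rc{\mathrm{c}}
\def\rs{\mathrm{s}}
\def\ru{\mathrm{u}}
\def\Id{\mathrm{Id}}
\def\Lip{\mathrm{Lip}}
\def\eps{\varepsilon}

\title{Center Manifolds for Fully Nonlinear\\ Rough Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct local center manifolds for quasilinear and fully nonlinear parabolic equations driven by a $\gamma$-H\"older rough path, for any $\gamma\in(0,1)$. The manifolds are of class $C^{k,1}$, are locally invariant at all real times, and track nearby solutions at an exponential rate. They exist near stationary solutions, and no derivative of the diffusion coefficient has to vanish. This coefficient may lose any amount $\sigma<\gamma$ of spatial regularity, a range which is optimal for fractional Brownian motion. For second order equations on the torus we go past this threshold and include nonlinear gradient noise of arbitrary roughness. The proofs combine maximal regularity and the method of characteristics with a Lyapunov-Perron method on a stationary random time grid.
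\end{abstract}

\section{Introduction}
\label{sec:intro}

Near a steady state with neutral directions, the dynamics of a parabolic equation can be reduced to a finite-dimensional center manifold. The reduction is useful because the manifold is smooth, is locally invariant, and carries solutions which approximate all other small solutions~\cite{Carr}. In the deterministic theory none of this requires the equation to be semilinear. Center manifolds were constructed by Da Prato and Lunardi for fully nonlinear equations~\cite{DPL,Lunardi} and by Simonett for quasilinear systems~\cite{Simonett}.\medskip

For stochastic equations we refer to~\cite{Arnold,Boxler,CRD}, and for rough differential equations to~\cite{KNode,BR,GaoLiu}. The starting point of this work is the theorem of Kuehn and Neam\c tu~\cite{KN} on the rough PDE
\begin{equation}\label{rpde}
\rd u_t=\big(Au_t+F(u_t)\big)\,\rd t+\sum_{i=1}^dG_i(u_t)\,\rd\W^i_t,\qquad u_0\in\cB_\alpha,
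\end{equation}
on a scale of Banach spaces in which $A$ has order one. There $\W$ is a $\gamma$-H\"older rough path with $\gamma\in(1/3,1/2]$, the drift $F$ has order $\delta<1$, and $G$ has order $\sigma<\gamma$. A Lipschitz center manifold is obtained when $F$, $\rD F$, $G$, $\rD G$ and $\rD^2G$ vanish at zero. Ghani Varzaneh and Riedel~\cite{GVR} removed the vanishing conditions for Gaussian noise and allowed random stationary points. They use the multiplicative ergodic theorem and their center manifold theorem for cocycles in discrete time~\cite{GVRc}, and they keep the restrictions on $\gamma$, $\delta$ and $\sigma$. That method has since been applied to singular semilinear equations~\cite{GV}, and a stable manifold theorem is used in~\cite{GGM} for linear transport noise. Whether center manifolds exist for quasilinear rough equations is asked in~\cite[Section~7]{KN}. Such equations are locally well-posed for $\gamma>1/3$ by Hocquet and Neam\c tu~\cite{HN}, but to our knowledge the question has remained open.\medskip

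We answer it in greater generality. Theorem~\ref{thm:A} allows $\delta=1$, which covers quasilinear and fully nonlinear drifts, together with every $\gamma\in(0,1)$ and every $\sigma<\gamma$. It applies near stationary solutions and needs neither global bounds on the coefficients nor global solutions. The manifold is of class $C^{k,1}$, is locally invariant at all real times, contains all small entire solutions, and has the exponential tracking property. For fractional Brownian motion with Hurst index $H$ the condition on $G$ reads $\sigma<H$, and the conclusion is false for $\sigma\geq H$ (Example~\ref{ex:sharp}). This threshold excludes gradient noise in second order equations, for which $\sigma=1/2$, even for Brownian motion. Our second result, Theorem~\ref{thm:B}, shows that
\begin{equation}\label{grad}
\rd u=f(x,u,\nabla u,\nabla^2u)\,\rd t+\sum_{i=1}^dg_i(x,u,\nabla u)\,\rd\W^i_t,\qquad x\in\T^n,
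\end{equation}
nevertheless has center manifolds at $u=0$ with all these properties, for every $\gamma\in(0,1)$. It holds for scalar equations, and for systems in which the noise has a scalar symbol.\medskip

There are three difficulties. First, for $\delta=1$ the variation of constants formula has a non-integrable singularity. We use maximal regularity in weighted H\"older spaces~\cite[Chapters~4 and~8]{Lunardi}, which holds in every Banach space, and combine it with controlled rough paths of arbitrary order on the scale, extending~\cite{Gubinelli,GHN}. Second, for~\eqref{grad} the mild formulation is not available. We remove the noise along characteristics~\cite{Kunita,LS,BKMZ}. This transformation is smooth only with a loss of derivatives, which we recover by the parameter trick of Angenent~\cite{Angenent}. Third, local center manifolds are not unique, so a center manifold of the time-one map need not be invariant at other times. We replace the integer times used in~\cite{KN,GVRc} by a cross-section of the noise in the sense of Ambrose and Kakutani~\cite{AK}.\medskip

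Section~\ref{sec:heur} explains the strategy and Section~\ref{sec:prel} fixes the setting. Section~\ref{sec:local} contains the estimates for the solution maps. Section~\ref{sec:rds} provides the time grid and the linear theory. The center manifolds are constructed in Section~\ref{sec:cm}. Applications and counterexamples follow in Section~\ref{sec:ex}.

\section{Heuristic Overview}
\label{sec:heur}

This section is informal and is not used in the proofs.

\subsection{The Semilinear Construction}

In~\cite{KN} a solution is viewed as a sequence of controlled rough paths on the intervals $[n,n+1]$. On each interval the nonlinearities are cut off outside a ball whose radius depends on the noise, and the Lyapunov-Perron equation is solved in a weighted sequence space. The condition $\delta<1$ makes the norm of $\re^{tA}:\cB_{\alpha-\delta}\to\cB_\alpha$ integrable in $t$. The cut-off commutes with integer shifts of the noise, but not with other shifts.

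\subsection{Our Strategy}

We separate the analysis of the equation from the dynamics. From the equation we only need that the solution maps up to time one are smooth near the stationary solution, with bounds which grow subexponentially along the noise.

For the dynamics we read off a discrete set of times $\tau_n$ from the noise itself, for instance the times at which some observable completes an upcrossing. Shifting the noise by $t$ shifts this set by $-t$. We build the manifold at the times $\tau_n$ and transport it to all other times by the true solution map. The result is invariant by construction, and its fiber at time $t$ depends only on the noise shifted by $t$.

\section{Preliminaries}
\label{sec:prel}

We fix $\alpha\in\R$, $\gamma\in(0,1)$, $0\leq\sigma<\gamma$ and an integer $k\geq0$. We put $N=\lfloor1/\gamma\rfloor$ and $\nu=\gamma-\sigma$, and fix $\eps\in(0,\nu)$.

Let $(\cB_\beta,|\cdot|_\beta)_{\beta\in\R}$ be a decreasing family of separable Banach spaces with dense continuous embeddings. On each $\cB_\beta$ the operator $A$ has domain $\cB_{\beta+1}$ and generates an analytic $C_0$-semigroup $S$. For $0<t\leq1$ we assume the usual bounds
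\begin{equation}\label{sg}
|S_tx|_{\beta+\kappa}\lesssim t^{-\kappa}|x|_\beta\quad(\kappa\geq0),\qquad
|(S_t-\Id)x|_\beta\lesssim t^\kappa|x|_{\beta+\kappa}\quad(0\leq\kappa\leq1).
\end{equation}

Let $v,w$ denote words in the letters $1,\dots,d$. Let $\mathbb G$ be the free nilpotent group of step $N-1$ over $\R^d$, with coordinates $\bg^w$, $|w|<N$, and $|\bg|=\max_{w\neq\emptyset}|\bg^w|^{1/|w|}$. The coordinates are linearly independent functions on $\mathbb G$. By the shuffle relations, $\bg^v\bg^w$ is a linear combination of coordinates of length $|v|+|w|$ if this length is less than $N$; see~\cite{FV}.

\begin{definition}
A $\gamma$-H\"older rough path is a family $(\W^w_{s,t})_{|w|\leq N}$ with $\W^\emptyset=1$ which satisfies Chen's relation $\W^w_{s,t}=\sum_{w=vv'}\W^v_{s,r}\W^{v'}_{r,t}$ and
\[
\|\W\|:=\max_{w\neq\emptyset}\ \sup_{0\leq s<t\leq1}\frac{|\W^w_{s,t}|^{1/|w|}}{(t-s)^\gamma}<\infty,
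\]
and whose truncation to $|w|<N$ takes values in $\mathbb G$. It is geometric if it is a limit of lifts of smooth paths in the $\gamma$-H\"older rough path metric.
\end{definition}

The condition on the truncation is void for $\gamma>1/3$. We work on intervals $[0,T]$ with $T\leq1$ and write $h=t-s$.

\begin{definition}
The space $\cD_\beta$ of controlled rough paths consists of the families $\bU=(U^w)_{|w|<N}$ with $\|\bU\|:=\sum_{j=0}^N[\bU]_j<\infty$, where
\[
[\bU]_j=\max_{|w|=j}\sup_t|U^w_t|_{\beta-j\gamma}\quad(j<N),\qquad
[\bU]_N=\max_{|w|<N}\sup_{s<t}\frac{|R^w_{s,t}|_{\beta-N\gamma}}{h^{(N-|w|)\gamma}},
\]
and $R^w_{s,t}=U^w_t-\sum_{|vw|<N}U^{vw}_s\W^v_{s,t}$. We write $U=U^\emptyset$.
\end{definition}

Since $(N+1)\gamma>1$, the sewing lemma~\cite[Chapter~4]{FH} defines $I_{s,t}=\int_s^tU\,\rd\W^i$ in $\cB_{\beta-N\gamma}$. Put $I^j_{s,t}=\sum_{|w|=j}U^w_s\W^{wi}_{s,t}$ for $j<N$, and let $I^N$ be the sewing remainder. Then
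\begin{equation}\label{sew}
I_{s,t}=\sum_{j=0}^NI^j_{s,t},\qquad |I^j_{s,t}|_{\beta-j\gamma}\lesssim(1+\|\W\|)^N[\bU]_j\,h^{(j+1)\gamma}.
\end{equation}

For a Banach space $E$ let $\cH(E)$ be the space of continuous paths $u:[0,T]\to E$ with
\[
\|u\|_{\cH}:=\sup_t|u_t|+\sup_{s<t}\,(t/h)^\eps|u_t-u_s|<\infty,
\]
and put $\cH_\beta=\cH(\cB_\beta)$. Our solution space is $\cX=\{\bu\in\cD_\alpha:u\in\cH_\alpha\}$. It is normed like $\cD_\alpha$, except that $[\bu]_0:=\|u\|_{\cH_\alpha}$.

An operator $L\in\cL(\cB_\alpha,\cB_{\alpha-1})$ is called \emph{$\Lambda$-parabolic} if $\|L\|\leq\Lambda$ and, for $\mathrm{Re}\,\lambda\geq\Lambda$, the operator $\lambda-L$ is invertible with
\[
|\lambda|\,|x|_{\alpha-1}+|x|_\alpha\leq\Lambda|(\lambda-L)x|_{\alpha-1}.
\]
This holds for some $\Lambda$ exactly when $L$ generates an analytic semigroup on $\cB_{\alpha-1}$, and we then call $L$ parabolic. A perturbation of norm at most $1/(2\Lambda)$ leaves $L$ $2\Lambda$-parabolic.\medskip

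\textbf{Assumptions on the coefficients:}
\begin{itemize}
\item[\textbf{(F)}] $F:\cB_\alpha\to\cB_{\alpha-1}$ is of class $C^{k+2}$.
\item[\textbf{(G)}] $G_i:\cB_{\alpha-j\gamma}\to\cB_{\alpha-j\gamma-\sigma}$ is of class $C^{N+k+1}$ for $j=0,\dots,N$.
\end{itemize}
In both cases the map and its derivatives are bounded on bounded sets.

\begin{definition}
Let $K\geq2$. A map $\phi$ between Banach spaces is \emph{$K$-regular} if it is defined for $|x|<1/K$, has $C^{k,1}$-norm at most $K$ there, vanishes and is differentiable at zero, and $\phi-\rD\phi(0)$ has Lipschitz constant at most $K\varrho$ on $\{|x|<\varrho\}$ for all $\varrho\leq1/K$.
\end{definition}

The last condition is automatic for $k\geq1$. The chain rule and the inverse function theorem give an exponent $p=p(k)$ with the following properties. A composition of $n$ maps which are $K$-regular is $K^{pn}$-regular. If $\phi$ is $K$-regular and $\|\rD\phi(0)^{-1}\|\leq K$, then $\phi$ is injective on $\{|x|<K^{-3}\}$ and its local inverse is $K^p$-regular.

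\section{The Rough PDE near a Reference Solution}
\label{sec:local}

\subsection{Fully Nonlinear Drift}

\textbf{Notation:} In this subsection $\Lambda\geq\|\W\|$ is larger than a fixed constant, and $p$ is an exponent, independent of $\Lambda$ and $T$, which may increase from line to line. We write $a\preceq b$ for $a\leq\Lambda^pb$.

\begin{definition}\label{def:bound}
We say that $\Lambda$ is a \emph{bound} for $\bY\in\cX$ if $A+\rD F(Y_t)$ is $\Lambda$-parabolic for all $t$ and $\Lambda$ dominates $\|\W\|$, $\|\bY\|$, the $\eps$-H\"older norm of $Y$ in $\cB_\alpha$, and the norms of the maps in (F) and (G) on the balls of radius $3+\sup_t|Y_t|$ of the respective spaces. If $k=0$ we only consider $\bY=0$.
\end{definition}

We identify $\bU_t$ with the polynomial $\bU_t(\bg)=\sum_wU^w_t\bg^w$ on $\mathbb G$. Then
\begin{equation}\label{poly}
\bU_t(\bg)-\bU_s(\W_{s,t}\bg)=\sum_wR^w_{s,t}\bg^w.
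\end{equation}
For a map $\phi$ we define $\phi(\bU)_t$ by expanding $\phi(\bU_t(\bg))$ around $U_t$ and keeping the terms of total word length less than $N$. By the shuffle relations, $\phi(\bU)^w$ is a linear combination of the terms
\begin{equation}\label{faa}
\rD^l\phi(U)[U^{w_1},\dots,U^{w_l}],\qquad |w_1|+\dots+|w_l|=|w|,\quad w_1,\dots,w_l\neq\emptyset.
\end{equation}
This operation is linear in $\phi$ and commutes with linear substitutions in the argument. For versions of the next lemma on a single Banach space see~\cite{BG,CL}.

\begin{lemma}\label{lem:comp}
\emph{(a)} Let $\bU$ be a tuple of elements of $\cD_\alpha$ with $\|\bU\|\preceq1$, and let $\phi$ be of class $C^N$ between the spaces in \emph{(G)}. Then $\|\phi(\bU)\|_{\cD_{\alpha-\sigma}}\preceq\|\phi\|_{C^N}$, where the last norm is taken within distance one of the range of $U$.

\emph{(b)} If $\Lambda$ is a bound for $\bY$, the maps $\bz\mapsto G_i(\bY+\bz)-G_i(\bY)$ and $\bz\mapsto F(Y+z)-F(Y)$ are $\Lambda^p$-regular from $\cX$ to $\cD_{\alpha-\sigma}$ and to $\cH_{\alpha-1}$. Their derivatives at zero are $\rD G_i(\bY)\bz$ and $\rD F(Y)z$.
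\end{lemma}

\begin{proof}
(a) We may assume $\|\phi\|_{C^N}=1$. The seminorms with $j<N$ are bounded by~\eqref{faa}. This also bounds the remainders for $h\geq\Lambda^{-p}$. Let $h$ be smaller and $|\bg|\leq h^\gamma$, so that $|\W_{s,t}\bg|\preceq h^\gamma$. In $\cB_{\alpha-N\gamma-\sigma}$, Taylor's formula shows that $\phi(\bU)_t(\bg)$ and $\phi(\bU)_s(\W_{s,t}\bg)$ differ from $\phi(\bU_t(\bg))$ and $\phi(\bU_s(\W_{s,t}\bg))$ by $\preceq h^{N\gamma}$. The latter two differ by $\preceq h^{N\gamma}$ due to~\eqref{poly}. Hence the polynomial~\eqref{poly} formed with $\phi(\bU)$ is $\preceq h^{N\gamma}$ on $\{|\bg|\leq h^\gamma\}$. By scaling and linear independence its coefficients are $\preceq h^{(N-|w|)\gamma}$.

(b) Put $\phi_j(y,z_1,\dots,z_j)=\rD^jG_i(y)[z_1,\dots,z_j]$. For $\bU$ close to $\bY$ and $j\leq k$, part (a) shows that $\phi_j(\bU,\cdot)$ is a multilinear map of norm $\preceq1$. The maps
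\begin{gather*}
\lambda^{-2}\big(\phi_j(y+\lambda z,\cdot)-\phi_j(y,\cdot)-\lambda\phi_{j+1}(y,z,\cdot)\big)\quad(j<k),\\
\lambda^{-1}\big(\phi_k(y+\lambda z,\cdot)-\phi_k(y,\cdot)\big)
\end{gather*}
have $C^N$-norm $\preceq1$ on the relevant sets, uniformly for small $\lambda$. We apply (a) to them with directions of norm one. It follows that $\phi_j(\bU,\cdot)$ is the $j$-th derivative of $\bU\mapsto G_i(\bU)$, and that the $k$-th derivative has Lipschitz constant $\preceq1$. For $k=0$ and $\bY=0$ we also apply (a) to
\[
(\varrho\lambda)^{-1}\big(G_i(\varrho y+\lambda z)-G_i(\varrho y)-\lambda\rD G_i(0)z\big),\qquad0<\lambda\leq2\varrho.
\]
For $F$ the same argument works with $N$ replaced by $1$, because $\|\phi(u)\|_\cH\leq\|\phi\|_{C^1}(1+\|u\|_\cH)$, with the $C^1$-norm taken on a ball containing the range of $u$.
\end{proof}

The following is the maximal regularity of~\cite[Section~4.3]{Lunardi}. We include the proof because we need the size of the constants.

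\begin{lemma}\label{lem:mr}
Let $L$ be $\Lambda$-parabolic and $T\leq1/\Lambda$, or let $L=A$ and $T\leq1$. Then $(\cI^Lf)_t=\int_0^t\re^{(t-r)L}f_r\,\rd r$, with all other components equal to zero, defines an operator $\cH_{\alpha-1}\to\cX$ of norm $\preceq1$. Moreover, $x\mapsto S_\cdot x$ is bounded from $\cB_\alpha$ to $\cX$.
\end{lemma}

\begin{proof}
The Dunford integral gives $\|t^jL^j\re^{tL}\|\preceq1$ on $\cB_{\alpha-1}$ for $j\leq2$ and $t\leq T$. Let $\|f\|_\cH\leq1$ and $v=\cI^Lf$. Then
\[
Lv_t=\int_0^tL\re^{(t-r)L}(f_r-f_t)\,\rd r+(\re^{tL}-\Id)f_t.
\]
Thus $|v_t|_\alpha\preceq1$, and $v_t\to0$ in $\cB_\alpha$ as $t\to0$ by dominated convergence in the variable $r/t$. This gives the H\"older bound for $h\geq s$. For $h<s$ we write
\begin{align*}
Lv_t-Lv_s={}&\int_0^sL\big(\re^{(t-r)L}-\re^{(s-r)L}\big)(f_r-f_s)\,\rd r+\int_s^tL\re^{(t-r)L}(f_r-f_t)\,\rd r\\
&+(\re^{hL}-\Id)(f_t-f_s)+(\re^{tL}-\re^{sL})f_s.
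\end{align*}
The first term is $\preceq s^{-\eps}\int_0^\infty h\tau^{\eps-1}(\tau+h)^{-1}\rd\tau\preceq(h/s)^\eps$, and each of the others is $\preceq(h/s)^\eps$. Hence $[v]_0\preceq1$. Since $\dot v=Lv+f$, we have $|v_t-v_s|_{\alpha-1}\preceq h$. Splitting $\Id=S_h+(\Id-S_h)$ and using~\eqref{sg} gives $|v_t-v_s|_{\alpha-N\gamma}\preceq h^{N\gamma}$. The claim on $S_\cdot x$ follows from~\eqref{sg}, which yields $|S_tx-S_sx|_\alpha\lesssim\min\{1,h/s\}|x|_\alpha$ and $|S_tx-S_sx|_{\alpha-N\gamma}\lesssim h^{N\gamma}|x|_\alpha$.
\end{proof}

We put $\cI_0=\cI^A$. For $\bU\in\cD_{\alpha-\sigma}$ and $I$ as in~\eqref{sew}, we define the rough convolution $\int_s^tS_{t-r}U_r\,\rd\W^i_r$ through integration by parts, in the spirit of~\cite{PV}:
\[
J_{s,t}=S_hI_{s,t}-\int_s^tAS_{t-r}I_{r,t}\,\rd r.
\]
Let $\cI_i\bU=\bZ$ have the components $Z_t=J_{0,t}$ and $Z^{wi}=U^w$, the others being zero. A direct computation gives $Z_t=S_hZ_s+J_{s,t}$.

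\begin{lemma}\label{lem:conv}
We have $\bZ\in\cX$, with $[\bZ]_0\preceq T^\nu\|\bU\|$ and $[\bZ]_j\preceq[\bU]_{j-1}+T^\nu\|\bU\|$ for $1\leq j\leq N$. Moreover, $\sup_t|Z_t|_{\alpha+\eps}\preceq\|\bU\|$.
\end{lemma}

\begin{proof}
Let $\|\bU\|=1$. By~\eqref{sg} and~\eqref{sew}, $|J_{s,t}|_{\alpha+\kappa}\preceq h^{\nu-\kappa}$ for $\kappa\in\{0,\eps\}$. This proves the last claim and
\[
|Z_t-Z_s|_\alpha\preceq h^\eps s^{\nu-\eps}+h^\nu\leq2T^\nu(h/t)^\eps,
\]
which bounds $[\bZ]_0$. For $1\leq j<N$ we use the embedding $\cB_{\alpha-\sigma-(j-1)\gamma}\subset\cB_{\alpha-j\gamma}$.

It remains to estimate the remainders in $\cB_{\alpha-N\gamma}$. The remainder of $Z$ equals
\[
S_hI^{N-1}_{s,t}+(S_h-\Id)Z_s+\sum_{j\leq N-2}(S_h-\Id)I^j_{s,t}+S_hI^N_{s,t}-\int_s^tAS_{t-r}I_{r,t}\,\rd r.
\]
By~\eqref{sg} and~\eqref{sew} the first term is $\preceq[\bU]_{N-1}h^{N\gamma}$, the second is $\preceq T^\nu h^{N\gamma}$, and the others are $\preceq h^{N\gamma+\nu}$. The remainder of $Z^{wi}$ equals
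\[
R^w_{s,t}+\sum_{|vw|=N-1}U^{vw}_s\W^v_{s,t},
\]
where $R^w$ belongs to $\bU$. The sum is $\preceq[\bU]_{N-1}h^{(N-1-|w|)\gamma}$. The bound on $[\bU]_N$ gives $|S_hR^w_{s,t}|_{\alpha-N\gamma}\preceq h^{(N-|w|)\gamma-\sigma}$. By its definition, $R^w_{s,t}$ is also a sum of terms of size $\preceq h^{l\gamma}$ in $\cB_{\alpha-\sigma-(|w|+l)\gamma}$, with $0\leq l<N-|w|$. Hence $(\Id-S_h)R^w_{s,t}$ satisfies the same bound. As $(N-|w|)\gamma-\sigma=(N-1-|w|)\gamma+\nu$, the claim follows.
\end{proof}

We call a linear map $\cC:\cX\to\cD_{\alpha-\sigma}$ \emph{$\Lambda$-triangular} if $[\cC\bz]_j\leq\Lambda\sum_{l\leq j}[\bz]_l$ for $0\leq j\leq N$. If $\phi(y,z)$ is linear in $z$, then $\bz\mapsto\phi(\bU,\bz)$ is triangular by~\eqref{faa} and Lemma~\ref{lem:comp}(a).

\begin{lemma}\label{lem:lin}
Let $B\in\cH(\cL(\cB_\alpha,\cB_{\alpha-1}))$, let $A+B_0$ be $\Lambda$-parabolic, and let $\cC_1,\dots,\cC_d$ be $\Lambda$-triangular. If $T+\|B-B_0\|_\cH\leq\Lambda^{-p}$, then $\Id-\cI_0B-\sum_i\cI_i\cC_i$ has an inverse on $\cX$ of norm $\preceq1$.
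\end{lemma}

\begin{proof}
By uniqueness for the linear Cauchy problem, $\Id-\cI_0B_0$ has the inverse $Q=\Id+\cI^{A+B_0}B_0$. By Lemma~\ref{lem:mr}, $[Q\bz]_j\preceq[\bz]_j+[\bz]_0$. The operator in question is $Q^{-1}(\Id-Q\cK)$ with $\cK=\cI_0(B-B_0)+\sum_i\cI_i\cC_i$. Lemmas~\ref{lem:mr} and~\ref{lem:conv} give, with some $1\leq M\preceq1$,
\[
[Q\cK\bz]_j\leq M\sum_{l<j}[\bz]_l+M\big(T^\nu+\|B-B_0\|_\cH\big)\|\bz\|,\qquad0\leq j\leq N.
\]
We use the equivalent norm $\max_j(4NM)^{-j}[\bz]_j$. The first term contributes at most $1/4$ to the norm of $Q\cK$, and so does the second if $p$ is large. The Neumann series completes the proof.
\end{proof}

A continuous path $u$ in $\cB_\alpha$ is a \emph{solution} of~\eqref{rpde} if $A+\rD F(u_t)$ is parabolic for all $t$ and every compact time interval splits into finitely many pieces on which, after a time shift, $u$ is the first component of some $\bu\in\cX$ with
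\[
\bu=S_\cdot u_0+\cI_0F(u)+\sum_i\cI_iG_i(\bu).
\]
Restrictions and concatenations of solutions are solutions.

\begin{theorem}\label{thm:local}
Assume \emph{(F)} and \emph{(G)}. Solutions are determined by their initial value. Let $\bY$ be a solution on $[0,1]$ with bound $\Lambda$, and put $K=\exp(\Lambda^p)$. For $|x|_\alpha<1/K$ the solution with $u_0=Y_0+x$ exists on $[0,1]$, and $x\mapsto u_t-Y_t$ is $K$-regular on $\cB_\alpha$ for each $t\in[0,1]$. If $\bY=0$, $\rD F(0)=0$ and $\rD G(0)=0$, one can take $K=\Lambda^p$.
\end{theorem}

\begin{proof}
The difference $\bz=\bu-\bv$ of two solutions with the same initial value satisfies $\bz=\cI_0Bz+\sum_i\cI_i\cC_i\bz$. Here $B_t=\int_0^1\rD F(v_t+\lambda z_t)\,\rd\lambda$, and the triangular maps $\cC_i$ are formed in the same way from $\rD G_i$. Their constants do not increase when $T$ decreases. We replace $\eps$ by $\eps/2$. Then $\|B-B_0\|_\cH\to0$ as $T\to0$, by continuity of $B$ and interpolation. Lemma~\ref{lem:lin} gives $\bz=0$ on a short interval, and uniqueness follows by continuation.

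On a subinterval of length $T$, the equation for $\bz=\bu-\bY$ is $\Phi(\bz)=S_\cdot z_0$, where
\[
\Phi(\bz)=\bz-\cI_0\big(F(Y+z)-F(Y)\big)-\sum_i\cI_i\big(G_i(\bY+\bz)-G_i(\bY)\big).
\]
This map is $\Lambda^p$-regular on $\cX$ by Lemmas~\ref{lem:comp}--\ref{lem:conv}. For $B=\rD F(Y)$ we have $\|B-B_0\|_\cH\preceq T^\eps$. So Lemma~\ref{lem:lin}, with a power of $\Lambda$ in place of $\Lambda$, gives $\|\rD\Phi(0)^{-1}\|\preceq1$ for $T\leq\Lambda^{-p}$. Hence $z_0\mapsto\Phi^{-1}(S_\cdot z_0)$ is $\Lambda^p$-regular, and parabolicity persists along $Y+z$ for $|z_0|_\alpha<\Lambda^{-p}$. We reach any $t\leq1$ by composing at most $\Lambda^p$ such maps. In the special case $\rD\Phi(0)=\Id$, and one step with $T=1$ suffices.
\end{proof}

\subsection{Gradient Noise}

We now consider~\eqref{grad} for $u:\T^n\to\R^q$ in the Sobolev space $H^m$, with an integer $m>n/2+3$. The arguments of $g_i$ are denoted by $(x,z,\pi)\in\T^n\times\R^q\times\R^{q\times n}$.

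\begin{assumptions}\label{ass:grad}
The rough path $\W$ is geometric. The functions $f$ and $g_i$ are smooth, with $f(x,0,0,0)=0$ and $g_i(x,0,0)=0$. The linearization $A$ of the drift at $u=0$ is normally elliptic, so that it generates an analytic semigroup on each $H^s$ with domain $H^{s+2}$. There are $\R^n$-valued functions $\zeta_i(x,z,\pi)$ with
\begin{equation}\label{scalar}
\partial_\pi g_i\,[\eta]=\eta\,\zeta_i\qquad\text{for all }\eta\in\R^{q\times n}.
\end{equation}
\end{assumptions}

Condition~\eqref{scalar} is void for $q=1$. For systems it allows $g_i=\nabla u\,\zeta_i(x,u)+c_i(x,u)$.

For a smooth driver there is at most one classical solution in $C(H^m)\cap C^1(H^{m-2})$ with values in a fixed small ball of $H^m$, because the difference of two solves a linear parabolic system. For rough drivers we use the solution concept of~\cite{LS,CFO}. A continuous path $u$ in this ball is a \emph{solution} if, on each compact interval $[s,t]$, the classical solutions eventually exist and converge to $u$ in $C([s,t];H^m)$ whenever the lifts of their drivers converge to $\W$ and their initial values converge to $u_s$. Solutions are unique, and they can be restricted and concatenated.

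\begin{theorem}\label{thm:gradlocal}
Let Assumptions~\ref{ass:grad} hold and $k\geq1$. There is a constant $C$ with the following property. Let $\ell\in(0,1]$, $L=C(1+\|\W\|)^{1/\gamma}$ and $K=(L/\ell)^{CL}$. For $|u_0|_{H^m}<1/K$ the solution exists on $[0,1]$ and satisfies $|u_t|_{H^m}\leq K|u_0|_{H^m}$. For $t\in[\ell,1]$ the map $u_0\mapsto u_t$ is $K$-regular from $H^m$ to $H^{m+1}$.
\end{theorem}

\begin{proof}
\emph{Step 1: Characteristics.} Consider the form $\vartheta=\rd z-\pi\,\rd x$ and the vector fields
\[
V_i=\big(-\zeta_i,\ g_i-\pi\zeta_i,\ \partial_xg_i+(\partial_zg_i)\pi\big).
\]
They are tangent to $\{z=0,\pi=0\}$ and satisfy $\vartheta(V_i)=g_i$. By Cartan's formula and~\eqref{scalar}, the Lie derivative of $\vartheta$ along $V_i$ is $(\partial_zg_i)\vartheta$. We give the $V_i$ compact support without changing them on $\{|z|+|\pi|\leq2\}$. Let $\Psi_t=(X_t,Z_t,\Pi_t)$ be the flow of $\sum_iV_i\,\rd\W^i$. For each $M$ and $\|\W\|T^\gamma\leq1$ it satisfies
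\[
\|\Psi_t-\Psi_s\|_{C^M}\lesssim\|\W\|h^\gamma,
\]
and it depends continuously on $\W$ in $C([0,T];C^M)$; see~\cite[Chapters~10 and~11]{FV}.

Fix a large $M$. Let $\cP$ be the affine Banach space of $C^M$-perturbations of the identity on $\{|z|+|\pi|\leq1\}$ which preserve $\{z=0,\pi=0\}$. We take $\eps=\gamma/2$ and $\|\W\|T^\gamma\leq c$ with a small constant $c$. Then $\Psi$ is close to the identity in $\cH(\cP)$ and depends continuously on $\W$ in this space.

For small $v\in H^m$ and $\Psi\in\cP$ near the identity put $(\mathsf X,\mathsf Z,\mathsf P)(x)=\Psi(x,v(x),\nabla v(x))$, and let $\kappa$ be the matrix $\partial_zZ-\Pi\,\partial_zX$ at the same point. Define
\[
\mathcal T(\Psi,v)=\mathsf Z\circ\mathsf X^{-1},\qquad
\cF(\Psi,v)=\kappa^{-1}f\big(\mathsf X,\mathsf Z,\mathsf P,\nabla\mathsf P(\nabla\mathsf X)^{-1}\big),
\]
where the last argument of $f$ is symmetrized. Suppose that the driver is smooth and $v\in C(H^m)\cap C^1(H^{m-2})$ is small. Then $\Psi_t^*\vartheta=\kappa\vartheta$. Hence $u_t=\mathcal T(\Psi_t,v_t)$ satisfies
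\begin{equation}\label{jet}
(u,\nabla u)=(\mathsf Z,\mathsf P)\circ\mathsf X^{-1}.
\end{equation}
Differentiating $u_t\circ\mathsf X_t=\mathsf Z_t$ in time gives
\[
(\partial_tu)\circ\mathsf X=\partial_t\mathsf Z-\mathsf P\,\partial_t\mathsf X=\sum_ig_i(\mathsf X,\mathsf Z,\mathsf P)\dot W^i+\kappa\,\partial_tv.
\]
Thus $u$ solves~\eqref{grad} if
\begin{equation}\label{veq}
\partial_tv=\cF(\Psi_t,v),\qquad v_0=u_0.
\end{equation}

\emph{Step 2: Smoothing for~\eqref{veq}.} Here the driver may be rough. Let $\cF_y$ be defined like $\cF$, with $\Psi$ evaluated at $(x+y,v(x),\nabla v(x))$. This is a pointwise function of $v$, $\nabla v$ and $\nabla^2v$. For $s\in\{m-1,m\}$ the space $H^{s-2}$ is an algebra. So for large $M$ the map $(y,\Psi,v)\mapsto\cF_y(\Psi,v)$ is of class $C^{2k+6}$ from a neighborhood of $(0,\Id,0)$ in $\R^n\times\cP\times H^s$ to $H^{s-2}$. It vanishes for $v=0$, and $\rD_v\cF_0(\Id,0)=A$. For small $\lambda\in\R^n$ consider
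\begin{equation}\label{vlambda}
v^\lambda=S_\cdot u_0+\cI_0\big(t\mapsto\cF_{t\lambda}(\Psi_t,v^\lambda_t)+\lambda\cdot\nabla v^\lambda_t-Av^\lambda_t\big).
\end{equation}
By Lemma~\ref{lem:mr} and the proof of Lemma~\ref{lem:comp}(b), the right-hand side is a $C^{2k+4}$ function of $(\lambda,\Psi,u_0,v^\lambda)$ with values in $\cH(H^s)$, with bounds independent of $T\leq1$. Its derivative in $v^\lambda$ vanishes at $(0,\Id,0,0)$. Hence, for small $c$, $\lambda$ and $u_0$, equation~\eqref{vlambda} has a unique solution in a small ball of $\cH(H^s)$. For $s=m$ this solution has bounded derivatives in $(\lambda,u_0)$ up to order $2k+4$, depends continuously on $\Psi$, and has norm at most $C|u_0|_{H^m}$.

The function $v=v^0$ solves~\eqref{veq}. Its translate $v_t(\cdot+t\lambda)$ solves~\eqref{vlambda} and is small in $C(H^m)\cap C^1(H^{m-2})$, hence in $C^{1/2}(H^{m-1})\subset\cH(H^{m-1})$. Uniqueness for $s=m-1$ gives $v^\lambda_t=v_t(\cdot+t\lambda)$. Therefore
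\[
t^{|\mu|}\partial_x^\mu v_t=\partial_\lambda^\mu v^\lambda_t\big|_{\lambda=0},\qquad|\mu|\leq k+3,
\]
and $u_0\mapsto v_t$ is $Ct^{-k-3}$-regular from $H^m$ to $H^{m+k+3}$.

\emph{Step 3: Transforming back.} For integers $s>n/2+1$ and $j\geq0$, composition $H^{s+j}\times\mathrm{Diff}^s\to H^s$ and inversion $\mathrm{Diff}^{s+j}\to\mathrm{Diff}^s$ of Sobolev diffeomorphisms of $\T^n$ are of class $C^j$~\cite{IKT}. Take first $s=m-1$ and $j=0$. The right-hand side of~\eqref{jet} is then a continuous $H^{m-1}$-valued function of $(\Psi,v)\in\cP\times H^m$, bounded by $C|v|_{H^m}$. So the classical solutions converge in $C(H^m)$ to $u_t=\mathcal T(\Psi_t,v_t)$ when drivers and data converge, and $|u_t|_{H^m}\leq C|u_0|_{H^m}$. The construction can be restarted at any later time, and by uniqueness of classical solutions it then returns the restriction of $u$. Hence $u$ is a solution.

Next take $s=m+1$ and $j=k+1$. It follows that $\mathcal T:\cP\times H^{m+k+3}\to H^{m+1}$ has bounded derivatives up to order $k+1$ near $(\Id,0)$, and $\mathcal T(\Psi,0)=0$. With Step~2, $u_0\mapsto u_t$ is $(C/t)^C$-regular from $H^m$ to $H^{m+1}$ for $0<t\leq T$. For general $t\leq1$ we divide $[0,t]$ into $\lceil L\rceil$ equal parts and compose.
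\end{proof}

\section{Random Dynamical Systems}
\label{sec:rds}

Let $(\theta_t)_{t\in\R}$ be a measurable flow preserving a probability space $(\Omega,\mathcal A,\mathbb P)$. Let $\W$ be a rough path cocycle~\cite{BRS}, that is, $\W_{s+\tau,t+\tau}(\omega)=\W_{s,t}(\theta_\tau\omega)$. All statements are made on an invariant set of full measure, and measurability refers to the completed $\sigma$-algebra. We assume that noise is actually present:
\begin{itemize}
\item[\textbf{(N)}] For almost every $\omega$ there is $h>0$ such that $t\mapsto\W_{t,t+h}(\omega)$ is not constant.
\end{itemize}
The main example is fractional Brownian motion with $\gamma<H$, where $H>1/4$ if $d\geq2$. It defines a geometric rough path cocycle satisfying (N), for which $\theta_1$ is ergodic and $\|\W\|$ has moments of all orders~\cite{BRS,FV}.

A random variable $K\geq1$ is \emph{tempered} if $\log K(\theta_t\omega)=o(|t|)$ as $t\to\pm\infty$. This holds if $\sup_{0\leq t\leq1}\log K(\theta_t\omega)$ is integrable. Given $a>0$, we may replace a tempered $K$ by the tempered majorant $\sup_t\re^{-a|t|}K(\theta_t\omega)$, after which
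\begin{equation}\label{slow}
K(\theta_t\omega)\leq\re^{a|t|}K(\omega),\qquad t\in\R;
\end{equation}
see~\cite[Sections~4.1 and~4.3]{Arnold}. The next lemma adapts the cross-section argument of~\cite{AK}.

\begin{lemma}\label{lem:grid}
Under \emph{(N)}, $\Omega$ splits into countably many invariant sets on each of which the following holds. There are a constant $\ell\in(0,1/8]$ and random times $(\tau_n)_{n\in\Z}$ with $\tau_0\leq0<\tau_1$ and $\ell\leq\tau_{n+1}-\tau_n<2\ell$, such that
\[
\{\tau_n(\theta_t\omega):n\in\Z\}=\{\tau_n(\omega)-t:n\in\Z\}\qquad\text{for all }t\in\R.
\]
\end{lemma}

\begin{proof}
For a word $w$ and rational $s,h>0$ put $\phi(\omega)=\int_0^s\arctan\W^w_{t,t+h}(\omega)\,\rd t$. The function $t\mapsto\phi(\theta_t\omega)$ is $4$-Lipschitz. For rational $c<c'$, the set of $\omega$ for which it takes values both below $c$ and above $c'$ is invariant. By (N) these countably many sets cover $\Omega$, and we make them disjoint. Fix one of them. By Poincar\'e recurrence both kinds of values occur at arbitrarily large positive and negative times.

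Call $t$ a crossing if, for some $t'<t$ with $\phi(\theta_{t'}\omega)=c$, it is the first time after $t'$ at which the value $c'$ is taken. The crossings are unbounded in both directions and at least $\ell=\min\{(c'-c)/4,1/8\}$ apart. We divide each gap of length $D$ into $\lfloor D/\ell\rfloor$ equal parts. The construction commutes with shifts.
\end{proof}

Let $Y$ be a stationary solution, meaning that $t\mapsto Y(\theta_t\omega)$ is a solution driven by $\W(\omega)$. We set $\varphi(t,\omega,x)=u_t-Y(\theta_t\omega)$, where $u_0=Y(\omega)+x$. By uniqueness $\varphi$ is a local cocycle:
\[
\varphi(t+s,\omega,x)=\varphi(t,\theta_s\omega,\varphi(s,\omega,x)),\qquad\varphi(t,\omega,0)=0,
\]
where each side of the first identity is defined if the other is. The solution maps of Section~\ref{sec:local} are measurable, since they arise from Riemann sums and fixed point iterations. We shall use only two further properties, which make sense for any measurable local cocycle on a separable Banach space $\cB$.
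\begin{itemize}
\item[\textbf{(H1)}] For each $\ell\in(0,1]$ there is a tempered $K$ such that $\varphi(t,\omega,x)$ is defined and bounded by $K(\omega)|x|$ for $t\in[0,1]$ and $|x|<1/K(\omega)$, and $\varphi(t,\omega,\cdot)$ is $K(\omega)$-regular for $t\in[\ell,1]$.
\item[\textbf{(H2)}] The linear cocycle $\psi(t,\omega)=\rD\varphi(t,\omega,0)$ has an invariant splitting $\cB=E^\rs(\omega)\oplus E^\rc(\omega)\oplus E^\ru(\omega)$ with strongly measurable projections $P^\rs,P^\rc,P^\ru$. The spaces $E^\rc$ and $E^\ru$ have constant finite dimension, and $\psi$ is invertible on them. There is $b>0$ such that for each $a>0$, with some tempered $K$ and for all $t\geq0$,
\[
\|\psi(t,\omega)P^\rs\|+\|\psi(-t,\omega)P^\ru\|\leq K(\omega)\re^{-bt},\qquad\|\psi(\pm t,\omega)P^\rc\|\leq K(\omega)\re^{at}.
\]
\end{itemize}
For fixed $\omega$ we write $\varphi_{t,s}=\varphi(t-s,\theta_s\omega,\cdot)$ and $\psi_{t,s}=\psi(t-s,\theta_s\omega)$.

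\begin{lemma}\label{lem:met}
Let \emph{(H1)} hold with $\log K$ integrable, let $\theta_1$ be ergodic, and let $\psi(1,\omega)$ be compact. Then \emph{(H2)} holds, and $E^\rs$, $E^\rc$, $E^\ru$ correspond to the negative, zero and positive Lyapunov exponents.
\end{lemma}

\begin{proof}
For integer times this is the semi-invertible multiplicative ergodic theorem~\cite{GTQ,GVRo} with its tempered estimates; see~\cite[Theorem~1.2 and Section~2]{GVRc}. For $t\in[n,n+1]$ and $*\in\{\rc,\ru\}$ put
\[
P^*_t=\psi_{t,n}\big(\psi_{n+1,n}|_{E^*(\theta_n\omega)}\big)^{-1}P^*(\theta_{n+1}\omega)\,\psi_{n+1,t},\qquad P^\rs_t=\Id-P^\rc_t-P^\ru_t.
\]
These are complementary projections which commute with $\psi$. The fractional steps at both ends of a time interval cost tempered factors by (H1). By~\eqref{slow} the estimates therefore extend to real times, with a slightly smaller $b$.

The estimates characterize the splitting. Indeed, $E^\rs$ and $E^\rs\oplus E^\rc$ consist of the vectors whose forward orbits decay exponentially, respectively grow subexponentially. The spaces $E^\ru$ and $E^\ru\oplus E^\rc$ are described in the same way by the existence of backward orbits. Hence $P^*_t$ depends only on $\theta_t\omega$. This defines the splitting on an invariant set of full measure, where we take for $K$ the best constant.
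\end{proof}

\section{Local Center Manifolds}
\label{sec:cm}

From now on, solutions are measured from the stationary solution, so that they are orbits of $\varphi$. Given a random radius $r$, we call a solution \emph{small} on an interval if $|u_t|<r(\theta_t\omega)$ there.

\begin{definition}\label{def:cm}
A \emph{local $C^{k,1}$ center manifold with tracking rate $\beta$} is a random set
\[
\cM^\rc(\omega)=\{\xi+h^\rc(\omega,\xi):\xi\in E^\rc(\omega),\ |\xi|<\rho(\omega)\},\qquad h^\rc(\omega,\xi)\in E^\rs(\omega)\oplus E^\ru(\omega),
\]
together with a radius $0<r\leq\rho$ such that $1/r$ is tempered, $t\mapsto r(\theta_t\omega)$ is continuous, solutions with $|u_0|<r(\omega)$ exist on $[0,1]$, and the following hold.
\begin{itemize}
\item[(i)] $h^\rc$ is measurable, $\|h^\rc(\omega,\cdot)\|_{C^{k,1}}\leq1/\rho(\omega)$, $h^\rc(\omega,0)=0$ and $\rD h^\rc(\omega,0)=0$.
\item[(ii)] If $u_0\in\cM^\rc(\omega)$ and $u$ is small on $[0,t]$, where $t\geq0$ is real, then $u_t\in\cM^\rc(\theta_t\omega)$.
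\item[(iii)] If $u$ is small on $\R$, then $u_0\in\cM^\rc(\omega)$.
\item[(iv)] Let $u$ be small on $[0,T)$, where $T=\infty$ or $E^\ru=\{0\}$. Then there is a solution $v$ with
\[
v_t\in\cM^\rc(\theta_t\omega),\qquad|u_t-v_t|\leq r(\omega)^{-1}\re^{-\beta t}|u_0|\qquad(0\leq t<T).
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:abs}
Assume \emph{(N)}, \emph{(H1)} and \emph{(H2)}. For every $\beta\in(0,b)$ there is a local $C^{k,1}$ center manifold with tracking rate $\beta$.
\end{theorem}

\begin{proof}
It suffices to work on one invariant set from Lemma~\ref{lem:grid}. In this proof $p,p_1,p_2,p_3$ denote finitely many exponents which depend only on $k$. Put $\beta'=(\beta+b)/2$. We choose $a>0$ so small that $2pa\leq\min\{1,\beta,b-\beta'\}$ for all exponents $p$ which occur. Constants $C$ may depend on $a,b,\beta,\ell,k$ and the dimensions. Let $K$ satisfy (H1), (H2) and~\eqref{slow}. After multiplying $K$ by a constant, $C/K$ is as small as we wish for all these $C$. We write $K_n$, $P^*_n$, $E^*_n$ for the values at $\theta_{\tau_n}\omega$, and
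\[
\Psi_{n,j}=\psi_{\tau_n,\tau_j},\qquad P^{\rc\ru}=P^\rc+P^\ru,\qquad R_n=K_n^{-4}.
\]

\emph{Step 1: Truncation.} A Banach space need not have smooth bump functions. We therefore cut off only the finite-dimensional component, an idea familiar from~\cite{FHW}. Let $D$ be the rank of $P^{\rc\ru}$. Enumerate the quadratic forms $Q=2D\sum_{i=1}^D(x_i^*)^2$, where the $x_i^*$ run through a countable weak-$*$ dense subset of the unit ball of $\cB^*$. By Auerbach's lemma and the Hahn-Banach theorem, one of them satisfies $Q(x)\geq|x|^2$ on $E^\rc_n\oplus E^\ru_n$. Let $Q_n$ be the first such form; this choice is measurable.

Let $\chi$ be smooth, equal to one on $[0,1]$ and to zero on $[4,\infty)$. On the convex set $U_n=\{x:|P^\rs_nx|\leq R_n\}$ define
\[
f_n(x)=\chi\big(Q_n(P^{\rc\ru}_nx)/R_n^2\big)\,\big(\varphi_{\tau_{n+1},\tau_n}(x)-\Psi_{n+1,n}x\big).
\]
The cut-off vanishes unless $|x|\leq3R_n$, equals one for $|x|\leq K_n^{-6}$, and has Lipschitz constant at most $CK_n/R_n$. By (H1),
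\begin{equation}\label{fn}
|f_n|\leq CK_n^{-7},\qquad\Lip(f_n)\leq CK_n^{-2},\qquad\|f_n\|_{C^{k,1}}\leq K_n^p,\qquad\Lip\big(f_n|_{\{|x|\leq\varrho\}}\big)\leq K_n^p\varrho
\end{equation}
for all $\varrho>0$. The truncated system is
\begin{equation}\label{trunc}
x_{n+1}=\Psi_{n+1,n}x_n+f_n(x_n),\qquad x_n\in U_n.
\end{equation}

\emph{Step 2: The Lyapunov-Perron map.} Fix $m\in\Z$ and put $\|x\|_\eta=\sup_n\re^{-\eta|\tau_n-\tau_m|}|x_n|$. Define
\[
(\cG y)_n=\sum_{j\leq n}\Psi_{n,j}P^\rs_jy_j-\sum_{j>n}\Psi_{n,j}P^\ru_jy_j+\Big(\sum_{m<j\leq n}-\sum_{n<j\leq m}\Big)\Psi_{n,j}P^\rc_jy_j.
\]
The gaps of the grid are at least $\ell$, so (H2) gives
\begin{equation}\label{green}
\|\cG y\|_\eta\leq C\|(K_jy_j)_j\|_\eta,\qquad2a\leq\eta\leq\beta'.
\end{equation}
Call a solution $(x_n)_{n\in\Z}$ of~\eqref{trunc} \emph{admissible} if $\|x\|_{\beta'}<\infty$. This notion does not depend on $m$. As $\beta'+a<b$, a solution of the linear system with this growth lies in the center spaces. Hence the admissible solutions with $P^\rc_mx_m=\xi$ are the fixed points of
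\begin{equation}\label{lp}
x\mapsto(\Psi_{n,m}\xi)_n+\cG f(x),\qquad f(x)_j:=f_{j-1}(x_{j-1}).
\end{equation}
By~\eqref{fn} and~\eqref{slow},
\begin{equation}\label{slab}
\sum_{j\leq n}|\Psi_{n,j}P^\rs_jf(x)_j|\leq C\sum_{j\leq n}\re^{-b(\tau_n-\tau_j)}K_j^{-6}\leq CK_n^{-6}\leq R_n/2.
\end{equation}
So for each $\eta\in[2a,\beta']$ the map~\eqref{lp} preserves the complete metric space $\{x:\|x\|_\eta<\infty,\ x_n\in U_n\}$. By~\eqref{fn} and~\eqref{green} it is a $1/2$-contraction there. Its fixed point $\Gamma(\xi)=\Gamma^m(\xi)$ does not depend on $\eta$, and
\begin{equation}\label{lipG}
\Gamma(0)=0,\qquad\|\Gamma(\xi)-\Gamma(\xi')\|_{2a}\leq2K_m|\xi-\xi'|.
\end{equation}

\emph{Step 3: Smoothness.} We claim that $\xi\mapsto\Gamma(\xi)_m$ is $K_m^p$-regular and that its derivative at zero is the inclusion of $E^\rc_m$. The last bound in~\eqref{fn}, with~\eqref{slow}, \eqref{green} and~\eqref{lipG}, gives
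\[
\big|\big(\Gamma(\xi)_m-\xi\big)-\big(\Gamma(\xi')_m-\xi'\big)\big|\leq K_m^p(|\xi|+|\xi'|)|\xi-\xi'|.
\]
This proves the claim for $k=0$.

For $k\geq1$ we use a scale of weights, as in~\cite{VvG}. Let $\Gamma_L$ be the fixed point obtained when $f_n$ is replaced by zero for $|n-m|>L$. By~\eqref{fn} and~\eqref{green}, $\|\Gamma_L(\xi)-\Gamma(\xi)\|_{2a}\leq C\re^{-2a\ell L}$ for all $\xi$. The coordinates of $\Gamma_L$ with $|n-m|\leq L$ solve a closed finite system and lie in the interior of the $U_n$ by~\eqref{slab}. Hence $\Gamma_L$ is of class $C^k$ by the implicit function theorem. For $2\leq j\leq k$, with the modified $f$,
\[
\rD^j\Gamma_L=\cG\big(\rD f(\Gamma_L)\rD^j\Gamma_L\big)+\cG(\Sigma_j),
\]
where $\Sigma_j$ is a sum of terms $\rD^lf(\Gamma_L)[\rD^{j_1}\Gamma_L,\dots,\rD^{j_l}\Gamma_L]$ with all $j_i<j$. For $j=1$ the last summand is $(\Psi_{n,m}|_{E^\rc_m})_n$ instead. The first summand can be absorbed in each norm $\|\cdot\|_\eta$, and these norms are finite since only finitely many $f_n$ are present.

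Suppose that the derivatives of order less than $j$ are bounded at index $n$ by $K_m^p\re^{pa|\tau_n-\tau_m|}$. By~\eqref{fn} and~\eqref{slow} the same holds for $K_n(\Sigma_j)_n$ with a larger $p$. By~\eqref{green} with $\eta=pa$ it then holds for $\rD^j\Gamma_L$. Subtracting the identities for $j=k$ at two points bounds the Lipschitz constant of $\rD^k\Gamma_L$ in the same way. Thus $\Gamma_L(\cdot)_m$ has $C^{k,1}$-norm at most $K_m^p$ on the unit ball, uniformly in $L$. This bound passes to the uniform limit, and the claim follows.

\emph{Step 4: Continuous time.} For $\tau_{n+1}\leq t<\tau_{n+2}$ put
\[
\Xi_t(\xi)=\varphi_{t,\tau_n}\big(\Gamma^n(\xi)_n\big),\qquad\xi\in E^\rc_n.
\]
As $t-\tau_n\in[\ell,1]$, this map is $K_n^p$-regular, with derivative $\psi_{t,\tau_n}|_{E^\rc_n}$ at zero. By (H2), $P^\rc(\theta_t\omega)\Xi_t$ has a $K_n^p$-regular local inverse. We define
\[
h^\rc(\theta_t\omega,\cdot)=\Xi_t\circ\big(P^\rc(\theta_t\omega)\Xi_t\big)^{-1}-\Id,\qquad\rho=K^{-p_1},
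\]
with $p_1$ large. By Lemma~\ref{lem:grid}, shifting $\omega$ only translates and renumbers the grid. So the right-hand side depends only on $\theta_t\omega$, as the notation requires. It is measurable because all fixed points are limits of iterations. This proves (i).

The construction has two consequences, where $p_2$ is large.
\begin{itemize}
\item[(A)] For $\tau_{n+1}\leq t<\tau_{n+2}$, each $x\in\cM^\rc(\theta_t\omega)$ equals $\varphi_{t,\tau_n}(y_n)$ for an admissible $y$ with $|y_n|\leq K_n^p|x|$.
\item[(B)] If $y$ is admissible and $|y_n|\leq K_n^{-p_2}$, then $v_t=\varphi_{t,\tau_n}(y_n)$ satisfies $v_{\tau_{n+1}}=y_{n+1}$, and $v_t\in\cM^\rc(\theta_t\omega)$ for $\tau_{n+1}\leq t<\tau_{n+3}$.
\end{itemize}
Statement (A) follows from~\eqref{lipG} and the Lipschitz bound for the inverse. In (B) the cut-off equals one at $y_n$, which gives the first assertion and $|y_{n+1}|\leq K_n|y_n|$. Moreover, $y_j=\Gamma^j(P^\rc_jy_j)_j$ for every $j$. Hence $v_t=\Xi_t(P^\rc_jy_j)$ with $j=n$ or $j=n+1$. For large $p_2$ the point $P^\rc_jy_j$ lies in the ball on which $P^\rc\Xi_t$ is injective, and $|P^\rc v_t|<\rho(\theta_t\omega)$. This proves (B).

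Put $r=K^{-p_3}$ with $p_3$ sufficiently larger than $p_2$. If $u_0\in\cM^\rc(\omega)$ and $|u_0|<r(\omega)$, then (A) and (B) with $n=-1$ show that $u_t\in\cM^\rc(\theta_t\omega)$ for $0\leq t<\tau_2$. As $\tau_2>\ell$, iteration gives (ii). If $u$ is small on $\R$, then $(u_{\tau_n})_n$ is admissible, and (B) gives (iii).

\emph{Step 5: Tracking.} Let $u$ be as in (iv); it exists at least on $[0,1]$. Put $x_n=0$ for $n\leq0$ and $x_1=u_{\tau_1}$, and continue by~\eqref{trunc}. Then $x_n=u_{\tau_n}$ whenever $n\geq1$ and $\tau_n<T$. We have $x_n\in U_n$ for all $n$, and $|x_n|\leq C\re^{a|\tau_n|}$. This is clear if $T=\infty$. If $E^\ru=\{0\}$, it follows inductively from the variation of constants formula, \eqref{fn}, \eqref{slab} and the bound $K_1\re^{-b(\tau_n-\tau_1)}|x_1|\leq R_n/2$.

The sequence $x$ fails to solve~\eqref{trunc} only by the jump $x_1$ at index one. We seek $z$ such that $y=x+z$ is a solution, as a fixed point of
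\begin{gather*}
z\mapsto\Big(\sum_{j\leq n}\Psi_{n,j}P^\rs_jw_j-\sum_{j>n}\Psi_{n,j}P^{\rc\ru}_jw_j\Big)_n,\\
w_j=f(x+z)_j-f(x)_j-\mathbf 1_{\{j=1\}}x_1.
\end{gather*}
We use the norm $\sup_{n\in\Z}\re^{\beta'\tau_n}|z_n|$ and the constraint $x_n+z_n\in U_n$. The constraint is preserved by~\eqref{slab}, because the stable component of $x_n$ plus the image equals $\sum_{j\leq n}\Psi_{n,j}P^\rs_jf(x+z)_j$. Since $a<\beta'<b$, the map is a $1/2$-contraction by (H2) and~\eqref{fn}. Its fixed point satisfies
\[
|z_n|\leq CK_1|x_1|\re^{-\beta'\tau_n}\leq K(\omega)^3|u_0|\re^{-\beta'\tau_n}.
\]
In particular $y$ is admissible. As $p_3a\leq\beta'$, \eqref{slow} gives $|z_n|\leq CK_n^{3-p_3}$ for $n\geq-1$. Hence $|y_n|\leq K_n^{-p_2}$ for all $n\geq-1$ with $\tau_n<T$. By (B), the solution $v_t=\varphi_{t,\tau_{-1}}(y_{-1})$ passes through these $y_n$ and lies on the manifold for $0\leq t<T$. If $n\geq1$ and $\tau_{n+1}\leq t<\min\{\tau_{n+2},T\}$, then (H1) gives
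\[
|u_t-v_t|\leq K_n|z_n|\leq K(\omega)^5\re^{-\beta t}|u_0|.
\]
For $0\leq t<\tau_2$ both $|u_t|$ and $|v_t|$ are at most $CK(\omega)^4|u_0|$. This proves (iv).
\end{proof}

We can now state the main results.

\begin{theorem}\label{thm:A}
Let $\gamma\in(0,1)$ and $0\leq\sigma<\gamma$. Assume \emph{(N)}, \emph{(F)}, \emph{(G)} and one of the following.
\begin{itemize}
\item[\emph{(a)}] The maps $F$, $\rD F$, $G$, $\rD G$ vanish at $Y=0$, and $1+\|\W\|$ is tempered. For some $b>0$ the spectrum of $A$ in $\{\mathrm{Re}\,\lambda\geq-b\}$ consists of finitely many eigenvalues of finite algebraic multiplicity, none of which has $0<|\mathrm{Re}\,\lambda|\leq b$.
\item[\emph{(b)}] The embeddings of the scale are compact and $\theta_1$ is ergodic. The stationary solution $Y$ has a bound $\Lambda(\omega)$ on $[0,1]$, in the sense of Definition~\ref{def:bound}, such that $\sup_{0\leq t\leq1}\Lambda(\theta_t\omega)$ has moments of all orders.
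\end{itemize}
Then \emph{(H2)} holds, and for every $\beta\in(0,b)$ equation~\eqref{rpde} has a local $C^{k,1}$ center manifold in $\cB_\alpha$ at $Y$ with tracking rate $\beta$. Its tangent space $E^\rc$ is the center subspace of $A$ in case \emph{(a)}, and the Oseledets space of the exponent zero in case \emph{(b)}. If in case \emph{(a)} the flow is ergodic and $\|\W\|$ has moments of all orders, then so does $1/r$.
\end{theorem}

\begin{proof}
In case (a), Theorem~\ref{thm:local} gives (H1) with $K=C(1+\|\W\|)^p$ and $\psi(t,\omega)=S_t$. The spectral decomposition of $A$ gives (H2) with constant $K$. So Theorem~\ref{thm:abs} applies. In the ergodic case one set in Lemma~\ref{lem:grid} has full measure, and the proof yields
\[
1/r(\omega)\leq C\sum_{n\in\Z}\re^{-a|n|}\big(1+\|\W(\theta_n\omega)\|\big)^p
\]
for some $p$. This implies the moment bounds.

In case (b), Theorem~\ref{thm:local} gives (H1) with $\log K=\Lambda^p$. By Lemma~\ref{lem:met} it remains to show that $\psi(T,\omega)$ is compact for small $T>0$. Let $z_t=\psi(t,\omega)x$ with $|x|_\alpha\leq1$, and $B_t=\rD F(Y(\theta_t\omega))$. Write $z=v+\zeta$, where $\zeta$ is the sum of the rough convolutions in the linearized equation. By Lemma~\ref{lem:conv}, $\zeta_T$ is bounded in $\cB_{\alpha+\eps}$ and thus ranges in a compact subset of $\cB_\alpha$. The path $v$ is bounded in $\cH_\alpha$, and $\dot v=Av+Bz$ is bounded in $\cH_{\alpha-1}$. Hence $\dot v_T$ is within $O(h^\eps)$ of $(v_T-v_{T-h})/h$ in $\cB_{\alpha-1}$, and so it ranges in a compact subset of that space. The same is then true for
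\[
(\Lambda-A-B_T)v_T=\Lambda v_T-\dot v_T+B_T\zeta_T.
\]
By parabolicity $v_T$, and therefore $z_T$, ranges in a compact subset of $\cB_\alpha$.
\end{proof}

\begin{theorem}\label{thm:B}
Let $\gamma\in(0,1)$ and let Assumptions~\ref{ass:grad} and \emph{(N)} hold. Suppose that $\theta_1$ is ergodic and that $\mathbb E\|\W\|^p<\infty$ for some $p>1/\gamma$. Then \emph{(H2)} holds in $H^m$. For every $k\geq1$ and $\beta\in(0,b)$, equation~\eqref{grad} has a local $C^{k,1}$ center manifold at $u=0$ with tracking rate $\beta$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:gradlocal} gives (H1) with $\log K\leq C_\ell(1+\|\W\|)^p$. It also shows that $\psi(1,\omega)$ maps $H^m$ boundedly into $H^{m+1}$, so this operator is compact. Lemma~\ref{lem:met} and Theorem~\ref{thm:abs} apply.
\end{proof}

\begin{remark}
\begin{itemize}
\item[1)] For $Y=0$, the condition on $\Lambda$ in Theorem~\ref{thm:A}(b) holds as soon as $F(0)=0$, $G(0)=0$, $A+\rD F(0)$ is parabolic and $\|\W\|$ has all moments. Nothing is required of $\rD G(0)$.
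\item[2)] The setting of~\cite{KN} corresponds to case (a) with $N=2$, $k=0$ and a drift of order $\delta<1$. Then (G) asks for three derivatives, as in that paper, and (F) asks for two.
\item[3)] Condition (N) excludes only drivers for which the equation is autonomous. It is used only in Lemma~\ref{lem:grid}. Without it the theorems hold over $\Omega\times(\R/\ell\Z)$, where the rotation of the second factor supplies the grid.
\end{itemize}
\end{remark}

\section{Examples}
\label{sec:ex}

In this section $\W$ is the geometric lift of a fractional Brownian motion with Hurst index $H$, and all coefficient functions are smooth.

\begin{example}[Quasilinear reaction-diffusion equations with Dirichlet boundary conditions]
Let $H>1/3$. On $(0,\pi)$ consider
\[
\rd u=\big(a(u,\partial_xu)\,\partial_x^2u+u-u^3\big)\,\rd t+\sum_ig_i(u)\,\rd\W^i_t,\qquad a(0,0)=1,\quad g_i(0)=0.
\]
We take $A=\partial_x^2+1$, $\cB_0=L^2$, $\alpha=1$, $\sigma=0$ and $1/3<\gamma<\min\{H,3/8\}$. The map $F(u)=(a-1)\partial_x^2u-u^3$ satisfies (F), but it has order $\delta=1$. For $j\leq2$ the space $\cB_{1-j\gamma}$ consists of the functions in $H^{2-2j\gamma}$ which vanish at the boundary, and $2-2j\gamma>1/2$. So (G) holds, and Theorem~\ref{thm:A} applies for every $k$. If all $g_i'(0)$ vanish, the manifold is a curve tangent to $\sin x$, we have $E^\ru=\{0\}$, and $1/r$ has all moments.
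\end{example}

\begin{example}[Swift-Hohenberg equation]
On $\T=\R/2\pi\Z$ consider
\[
\rd u=\big(-(1+\partial_x^2)^2u-u^3\big)\,\rd t+u^2\,\rd\W^1_t+u\,\partial_xu\,\rd\W^2_t.
\]
With $\cB_\beta=H^{4\beta}$, $\alpha=2$ and $\sigma=1/4$, Theorem~\ref{thm:A}(a) applies for every $H>1/4$. The manifold is tangent to the span of $\sin x$ and $\cos x$.
\end{example}

\begin{example}[Viscous conservation laws with rough flux]
Let $H>1/4$, or let $d=1$ and $H\in(0,1)$. Theorem~\ref{thm:B} applies to the scalar equation
\[
\rd u=\mathrm{div}\big(a(u)\nabla u\big)\,\rd t+\sum_i\mathrm{div}\big(\Phi_i(x,u)\big)\,\rd\W^i_t,\qquad a(0)>0,\quad\Phi_i(x,0)=0,
\]
on $\T^n$. In general the linearization contains transport noise. The center space is not trivial. Indeed, $\int u\,\rd x$ is conserved by $\varphi$ and hence by $\psi$. So this functional vanishes on $E^\rs$ and on $E^\ru$, and $E^\rs\oplus E^\ru$ cannot be the whole space.
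\end{example}

Finally we show that, without a structure such as~\eqref{scalar}, the range $\sigma<H$ cannot be enlarged.

\begin{example}[Failure for $\sigma\geq H$]\label{ex:sharp}
Let $B$ be a scalar fractional Brownian motion. Let $\Delta$ be the Dirichlet Laplacian on $(0,\pi)$, with normalized eigenfunctions $e_j$ and eigenvalues $-j^2$. We take $u=(x,v)\in\cB_\beta=\R\times D((-\Delta)^\beta)$ and $A=0\oplus\Delta$. The center space is the $x$-axis. In both equations below $\rd x=0$, and all hypotheses of Theorem~\ref{thm:A}(a) hold except $\sigma<\gamma$. We show that almost surely no solution starts at any point with $x\neq0$, so that there is no center manifold. We only use that the coefficients of a solution in the basis $(e_j)$ solve their scalar equations.

1) Let $\sigma=H$ and $\rd v=\Delta v\,\rd t+x^3g\,\rd B$. The process $O^\lambda_t=\lambda^H\int_0^t\re^{-\lambda(t-s)}\rd B_s$ has the law of $(O^1_{\lambda t})_t$. It is almost surely unbounded on $[0,\infty)$, because it approaches the ergodic stationary fractional Ornstein-Uhlenbeck process. Hence we can choose increasing squares $\lambda_i=j_i^2$ with
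\[
\mathbb P\Big(\sup_{t\leq1/i}|O^{\lambda_i}_t|\leq i^2\Big)\leq2^{-i}.
\]
Put $g=\sum_ii^{-1}\lambda_i^{H-\alpha}e_{j_i}$, which lies in $D((-\Delta)^{\alpha-H})$. By the Borel-Cantelli lemma, almost surely $\sup_{t\leq1/i}|v_t|_\alpha\geq|x|^3i-|v_0|_\alpha$ for all large $i$. So $v$ is unbounded in $\cB_\alpha$ near $t=0$.

2) For $H<\sigma<1$ the failure can occur in all spaces of the scale at once. Let
\[
\rd v=(\Delta v+x^2g)\,\rd t+x^2(-\Delta)^\sigma v\,\rd B,\qquad g=\sum_j\re^{-(\log j)^2}e_j.
\]
With $\lambda=j^2$, the $j$-th coefficient of $v_t$ is
\[
v^j_t=\re^{-\lambda t+x^2\lambda^\sigma B_t}v^j_0+x^2\re^{-(\log j)^2}\int_0^t\re^{-\lambda s+x^2\lambda^\sigma(B_t-B_{t-s})}\,\rd s.
\]
Fix a rational $t>0$. The processes $\big(4^{iH}(B_t-B_{t-4^{-i}s})\big)_{s\in[1,2]}$ form a stationary Gaussian sequence in $i$ whose correlations tend to zero. So this sequence is ergodic. Each of the processes stays above one with positive probability, as is seen by conditioning on a large value at $s=1$ and using $\mathbb EB_sB_1\geq1/2$. Thus, almost surely, the integral is at least $\lambda^{-1}\exp(x^2\lambda^{\sigma-H}-2)$ for infinitely many $\lambda=4^i$. The first term tends to zero. Hence $v^j_t$ is not polynomially bounded in $j$, and $v_t$ lies in no space of the scale.
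\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AK} W.~Ambrose and S.~Kakutani. Structure and continuity of measurable flows. \emph{Duke Math. J.}, 9:25--42, 1942.

\bibitem{Angenent} S.~Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

\bibitem{Arnold} L.~Arnold. \emph{Random Dynamical Systems}. Springer, 1998.

\bibitem{BRS} I.~Bailleul, S.~Riedel and M.~Scheutzow. Random dynamical systems, rough paths and rough flows. \emph{J. Differential Equations}, 262:5792--5823, 2017.

\bibitem{BR} A.~Blessing Neam\c tu and D.~Rudik. Taylor-like approximations of center manifolds for rough differential equations. arXiv:2510.00971.

\bibitem{BG} H.~Boedihardjo and X.~Geng. Lipschitz-stability of controlled rough paths and rough differential equations. \emph{Osaka J. Math.}, 59, 2022.

\bibitem{Boxler} P.~Boxler. A stochastic version of center manifold theory. \emph{Probab. Theory Related Fields}, 83:509--545, 1989.

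\bibitem{BKMZ} R.~Buckdahn, C.~Keller, J.~Ma and J.~Zhang. Fully nonlinear stochastic and rough PDEs: classical and viscosity solutions. \emph{Probab. Uncertain. Quant. Risk}, 5, 2020.

\bibitem{Carr} J.~Carr. \emph{Applications of Centre Manifold Theory}. Springer, 1981.

\bibitem{CFO} M.~Caruana, P.~Friz and H.~Oberhauser. A (rough) pathwise approach to a class of non-linear stochastic partial differential equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28:27--46, 2011.

\bibitem{CRD} X.~Chen, A.J.~Roberts and J.~Duan. Centre manifolds for stochastic evolution equations. \emph{J. Difference Equ. Appl.}, 21, 2015.

\bibitem{CL} L.~Coutin and A.~Lejay. Sensitivity of rough differential equations: an approach through the Omega lemma. arXiv:1712.04705.

\bibitem{DPL} G.~Da Prato and A.~Lunardi. Stability, instability and center manifold theorem for fully nonlinear autonomous parabolic equations in Banach space. \emph{Arch. Rational Mech. Anal.}, 101:115--141, 1988.

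\bibitem{FHW} T.~Faria, W.~Huang and J.~Wu. Smoothness of center manifolds for maps and formal adjoints for semilinear FDEs in general Banach spaces. \emph{SIAM J. Math. Anal.}, 34:173--203, 2002.

\bibitem{FH} P.~Friz and M.~Hairer. \emph{A Course on Rough Paths}. Second ed., Springer, 2020.

\bibitem{FV} P.~Friz and N.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{GaoLiu} X.~Gao and J.~Liu. Random dynamical systems generated by rough differential equations driven by controlled rough paths. arXiv:2609.24637.

\bibitem{GHN} A.~Gerasimovi\v cs, A.~Hocquet and T.~Nilssen. Non-autonomous rough semilinear PDEs and the multiplicative sewing lemma. \emph{J. Funct. Anal.}, 281:109200, 2021.

\bibitem{GGM} B.~Gess, R.S.~Gvalani and A.~Martini. Ergodicity for SPDEs driven by divergence-free transport noise. arXiv:2601.22056.

\bibitem{GV} M.~Ghani Varzaneh. Invariant manifolds and stability for singular SPDEs. arXiv:2609.33771.

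\bibitem{GVRo} M.~Ghani Varzaneh and S.~Riedel. Oseledets splitting and invariant manifolds on fields of Banach spaces. \emph{J. Dynam. Differential Equations}, 35:103--133, 2023.

\bibitem{GVR} M.~Ghani Varzaneh and S.~Riedel. An integrable bound for rough stochastic partial differential equations with applications to invariant manifolds and stability. arXiv:2307.01679.

\bibitem{GVRc} M.~Ghani Varzaneh and S.~Riedel. A general center manifold theorem on fields of Banach spaces. arXiv:2310.15553.

\bibitem{GTQ} C.~Gonz\'alez-Tokman and A.~Quas. A semi-invertible operator Oseledets theorem. \emph{Ergodic Theory Dynam. Systems}, 34:1230--1272, 2014.

\bibitem{Gubinelli} M.~Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.}, 216:86--140, 2004.

\bibitem{HN} A.~Hocquet and A.~Neam\c tu. Quasilinear rough evolution equations. arXiv:2207.04787.

\bibitem{IKT} H.~Inci, T.~Kappeler and P.~Topalov. On the regularity of the composition of diffeomorphisms. \emph{Mem. Amer. Math. Soc.}, 226(1062), 2013.

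\bibitem{KNode} C.~Kuehn and A.~Neam\c tu. Rough center manifolds. \emph{SIAM J. Math. Anal.}, 53:3912--3957, 2021.

\bibitem{KN} C.~Kuehn and A.~Neam\c tu. Center manifolds for rough partial differential equations. \emph{Electron. J. Probab.}, 28, 2023. arXiv:2111.01488.

\bibitem{Kunita} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{LS} P.-L.~Lions and P.E.~Souganidis. Fully nonlinear stochastic partial differential equations. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 326:1085--1092, 1998.

\bibitem{Lunardi} A.~Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem{PV} M.~Pronk and M.~Veraar. A new approach to stochastic evolution equations with adapted drift. \emph{J. Differential Equations}, 256:3634--3683, 2014.

\bibitem{Simonett} G.~Simonett. Center manifolds for quasilinear reaction-diffusion systems. \emph{Differential Integral Equations}, 8:753--796, 1995.

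\bibitem{VvG} A.~Vanderbauwhede and S.A.~van Gils. Center manifolds and contractions on a scale of Banach spaces. \emph{J. Funct. Anal.}, 72:209--224, 1987.

\end{thebibliography}
\end{document}
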